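\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Lim}{lim}
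\DeclareMathOperator{\colim}{colim}

\newtheorem*{question}{Question}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A note on enhancements of six functor formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a homotopy invariant six functor formalism, given only at the level of
triangulated categories, has a unique $\infty$-categorical enhancement, and that morphisms
between such formalisms lift, provided that the categories are Hom-finite or of cardinality
at most $\aleph_1$. Uniqueness fails in cardinality $\aleph_2$. The enhancement accounts for
$f^*,f_*,f_!,f^!$, but it need not be symmetric monoidal.
\end{abstract}
\maketitle

In response to questions of Canonaco and Stellari \cite{CS}, Rizzardo and Van den Bergh found
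triangulated categories over a field with several enhancements \cite{RV1}, and with none
\cite{RV2}. Even a bounded t-structure does not force uniqueness \cite{RSV}. The triangulated
categories of sheaf theory, however, come in families $X\mapsto H(X)$ tied together by
Grothendieck's operations. For descent, or for the passage to stacks, one has to enhance the
whole family (see the discussion in \cite{Drew}). This leads to the following question.

\begin{question}
Does a six functor formalism which is given at the level of triangulated categories have an
enhancement? Is the enhancement unique, and do morphisms of formalisms lift to it?
\end{question}

We show that, under a finiteness hypothesis, all three answers are
positive.\footnote{Enhancements have been constructed for many individual formalisms, see for
example \cite{LZ,Schnurer,DG}. The closest earlier result known to us is due to Tubach
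\cite{Tubach}, who treats mixed Hodge modules and Nori motives by adapting a theorem of Nori
\cite{Nori}. His method requires a t-structure and a conservative realization functor, and
the value at a point has to be the derived category of its heart. The uniqueness theorem of
\cite{DK} takes the $\infty$-categorical $f^*$ and $\otimes$ as given. The theorems of
\cite{LO,CNS} concern one derived category at a time.}
No model, t-structure or generator is assumed. The reason is that polyhedra can be realized as
unions of affine spaces, and a single object on such a union encodes a homotopy coherent
diagram. We build a sufficiently rich object of this kind, one piece at a time, and obtain the
enhancement as a Verdier quotient.\footnote{Several ingredients are classical. The construction
of this object is modelled on Brown's representability theorem \cite{Brown}. Comparing
enhancements through a presentation as a Verdier quotient is the method of Lunts and Orlov
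\cite{LO}. Lemma \ref{lem:universal} repackages arguments of Eilenberg--Steenrod and
Spanier--Whitehead, and the algebraic simplices are those of Karoubi--Villamayor and Suslin.}

We fix a noetherian affine scheme $B$ and let $\cS$ be the category of quasi-projective
$B$-schemes. By a \emph{formalism} we mean a pseudo-functor $X\mapsto H(X)$, $f\mapsto f^*$
from $\cS^\op$ to essentially small triangulated categories\footnote{Isomorphisms between
exact functors are always required to be compatible with the shift.} with the following
properties.
\begin{enumerate}
\item[(F1)] If $i$ is a closed immersion, then $i^*$ has a fully faithful right adjoint $i_*$,
which commutes with arbitrary base change.
\item[(F2)] If $X$ is the union of a finite, possibly empty, family of closed subschemes, then
the restriction functors to these subschemes are jointly conservative.
\item[(F3)] If $q:Z\to X$ is a torsor under a vector bundle, then $q^*$ is fully faithful.
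\end{enumerate}
A \emph{morphism} of formalisms is a pseudo-natural transformation, given by exact functors,
which commutes with the functors $i_*$. The stable homotopy $2$-functors of Voevodsky and Ayoub
\cite[\S1.4]{Ayoub} satisfy (F1)--(F3). So do the motivic triangulated categories of
\cite{CD}, and their subcategories of constructible objects. In these cases commutation with
$i_*$ is automatic, by the localization axiom.

An \emph{enhancement} of $H$ is a functor $\cC$ from $\cS^\op$ to small stable
$\infty$-categories and exact functors, together with an equivalence of formalisms
$\Ho\cC\simeq H$. We call $H$ \emph{Hom-finite} if its categories and functors are linear over
a complete noetherian local ring $\Lambda$, for example a field or $\ZZ_\ell$, and all
Hom-modules are finitely generated. We say that $H$ has \emph{size} $\le\kappa$ if every
$H(X)$ is equivalent to a category with at most $\kappa$ morphisms.

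\begin{theorem}
Let $H$ and $H'$ be formalisms.
\begin{enumerate}
\item If $H$ is Hom-finite, or has size $\le\aleph_1$, then $H$ has an enhancement.
\item Let $\cC$ and $\cC'$ be enhancements of $H$ and $H'$. If $H'$ is Hom-finite, or if $H$
has size $\le\aleph_1$, then every morphism $F:H\to H'$ is isomorphic to $\Ho G$ for some
natural transformation $G:\cC\to\cC'$.
\end{enumerate}
In particular, in the situation of (1), any two enhancements of $H$ are related by an
equivalence which lifts the identity of $H$.
\end{theorem}

Examples of Hom-finite formalisms are constructible sheaves of vector spaces on complex
varieties, $\ell$-adic sheaves over a finite or separably closed field, and holonomic
$\mathcal D$-modules. Compact motivic spectra over a countable base of finite dimension have
countable size \cite{NS}. Under the continuum hypothesis, the theorem covers all formalisms of
size $\le 2^{\aleph_0}$.

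The proof needs a few definitions. For an affine scheme $Y$ of finite type over $\ZZ$ put
\[
H^\infty(Y)=\colim_I H(\Aff^I_B\times Y),\qquad H^\infty=H^\infty(\Spec\ZZ).
\]
Here $I$ runs through the finite subsets of $\NN$, and the transition functors are the fully
faithful pullbacks along the projections. The categories $H^\infty(Y)$ inherit (F1)--(F3), as
well as either of the finiteness hypotheses. We define $\cC^\infty(Y)$ and $F^\infty$ in the
same way. If $Z\subset Y$ is a closed subset with inclusion $i$, and $M\in H^\infty(Y)$, we
write $M_Z=i_*i^*M$. By (F1) and (F2) this does not depend on the scheme structure of $Z$. For
$E\in H^\infty$ we write $E_Y$ for the pullback of $E$ to $Y$, and $E_Z$ for $(E_Y)_Z$.

Let $S$ be a finite set. The \emph{cells} of $\Aff^S=\Aff^S_\ZZ$ are the coordinate subspaces
$\Aff^\sigma$ for $\sigma\subset S$, and the simplices
\[
\Delta^\sigma=\Bigl\{x\in\Aff^\sigma\ \Big|\ \sum x_s=1\Bigr\},\qquad
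\emptyset\ne\sigma\subset S.
\]
Now let $\fS$ be a family of finite sets, called \emph{blocks}. For a finite subfamily
$\alpha$ put $X_\alpha=\prod_{S\in\alpha}\Aff^S$. For $\alpha\subset\beta$ we embed $X_\alpha$
in $X_\beta$ by the zero section. A \emph{cell} of $X_\alpha$ is a product of cells, and a
\emph{polyhedron} is a union of cells. Cells are affine spaces, and the intersection of two
cells is empty or a cell. An object of $H^\infty(X_\alpha)$ is \emph{cellular} if it lies in
the triangulated subcategory generated by the objects $E_v$, with $E\in H^\infty$ and $v$ a
cell.

A \emph{frame} with blocks $\fS$ is a family $M$ of cellular objects
$M_\alpha\in H^\infty(X_\alpha)$, with isomorphisms $M_\beta|_{X_\alpha}\cong M_\alpha$ which
satisfy the cocycle condition. Morphisms of formalisms send frames to frames. If $\cC$ is an
enhancement of $H$, then a \emph{coherent frame} is an object of
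$\Lim_\alpha\cC^\infty(X_\alpha)$ with cellular components. It has an underlying frame.

\begin{proof}[Proof of the theorem]
By Lemma \ref{lem:reduction} below, it is enough to enhance the single triangulated category
$H^\infty$ and to lift the single functor $F^\infty$. Lemma \ref{lem:functor} attaches to a
family of blocks a stable $\infty$-category $\cU$, which does not depend on $H$, and to every
frame $M$ with these blocks an exact functor
\[
\Phi_M:\Ho\cU\to H^\infty.
\]
Let us call $M$ \emph{generic} if $\Phi_M$ induces an equivalence
$(\Ho\cU)/\ker\Phi_M\simeq H^\infty$.

Under the hypotheses of (1) there is a generic frame $M$, by Lemma \ref{lem:generic}. Verdier
quotients of stable $\infty$-categories are compatible with passage to the homotopy category.
Hence $\cU/\ker\Phi_M$ is an enhancement of $H^\infty$.

Under the hypotheses of (2) there is a generic frame $M$ for $H$ such that both $M$ and $FM$
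underlie coherent frames. Indeed, if $H$ has size $\le\aleph_1$, we choose $M$ with at most
$\aleph_1$ blocks and apply Lemma \ref{lem:lift} to $M$ and to $FM$. If $H'$ is Hom-finite, we
choose $M$ as in Lemma \ref{lem:generic}(3) and apply Lemma \ref{lem:lift} to $FM$. By Lemma
\ref{lem:functor} we obtain exact functors
\[
\cC^\infty\xleftarrow{\ \Psi\ }\cU\xrightarrow{\ \Psi'\ }\cC'^{\,\infty},\qquad
\Ho\Psi\cong\Phi_M,\qquad \Ho\Psi'\cong\Phi_{FM}\cong F^\infty\Phi_M.
\]
Both vanish on $\ker\Phi_M$, and $\Psi$ induces an equivalence
$\cU/\ker\Phi_M\simeq\cC^\infty$. So $\Psi'$ induces an exact functor
$\cC^\infty\to\cC'^{\,\infty}$ which lifts $F^\infty$.
\end{proof}

The two finiteness hypotheses enter through the following vanishing theorems. Let $N$ be an
inverse system of abelian groups over a directed set $D$.
\begin{enumerate}
\item[(V1)] If $N$ is a system of finitely generated modules over a complete noetherian local
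ring, then $\Lim^nN=0$ for $n\ge1$ \cite[\S\S7--8]{Jensen}.
\item[(V2)] If $|D|\le\aleph_m$, then $\Lim^nN=0$ for $n\ge m+2$ \cite{Goblot},
\cite[\S3]{Jensen}.
\end{enumerate}

\begin{corollary}
If $H$ is Hom-finite over a field, then every $H(X)$ has a dg-enhancement over the prime field.
\end{corollary}

\begin{proof}
Let $\cC$ be an enhancement. Every $\cC(X)$ is a full stable subcategory of $\cC^\infty$ (see
the proof of Lemma \ref{lem:reduction}). By \cite{Cohn} it suffices to make
$\operatorname{Ind}\cC^\infty$ linear over the prime field. In characteristic zero this is
automatic, since the mapping spectra are rational.

In characteristic $p$, choose a coherent frame $\tilde M$ whose underlying frame $M$ is
generic. By (V1) we have $\pi_0\End(\tilde M)=\Lim_\alpha\End(M_\alpha)$, and so $p=0$ in this
ring. By Lemma \ref{lem:functor}(2), $p$ vanishes as an endomorphism of
$\Psi_{\tilde M}:\cU\to\cC^\infty$. This functor is a localization, so $p=0$ in
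$\pi_0\End(\id_{\cC^\infty})$. By the theorem of Hopkins and Mahowald \cite[Thm 4.18]{MNN},
$\FF_p$ is the free $E_2$-ring in which $p=0$. We get an $E_2$-map
$\FF_p\to\End(\id_{\cC^\infty})$, and this is the required linear structure.
\end{proof}

\begin{example}\label{ex:betti}
Let $B=\Spec\overline\QQ$ with $\overline\QQ\subset\CC$. Let $\cB(X)$ be the $\infty$-category
of bounded complexes of sheaves of $\QQ$-vector spaces on $X(\CC)$ which are constructible for
a stratification defined over $\overline\QQ$. Then $\Ho\cB$ is a formalism of countable size.
For a dg-algebra $A$ over $\QQ$ put
\[
\cB_A(X)=\cB(X)\otimes_\QQ\Perf(A),\qquad H_A=\Ho\cB_A.
\]
Tensoring preserves adjunctions and fibre sequences of functors. So $H_A$ is again a formalism,
and even a stable homotopy $2$-functor. Its size is at most $\max(\aleph_0,|A|)$, and
$\cB_A(B)=\Perf(A)$. By the theorem, if $|A|\le\aleph_1$ and $H_A\simeq H_{A'}$, then $A$ and
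$A'$ are derived Morita equivalent. In particular, take the graded field of \cite{RV1} and its
$A_\infty$-deformation, over $\QQ$. Their triangulated categories of constructible sheaves
agree over a point, but they do not form equivalent formalisms.
\end{example}

\begin{example}\label{ex:big}
There is a formalism of size $\aleph_2$ with two inequivalent enhancements.

Let $G$ be the direct sum of $\aleph_2$ copies of $\ZZ/2$ and put $R=\QQ[G]$. This ring is von
Neumann regular and has no non-zero finite dimensional ideal. Its augmentation ideal is
generated by $\aleph_2$ independent commuting idempotents, and so it has projective dimension
$2$ by \cite{Osofsky}. Let $N$ be a third syzygy of the trivial module $\QQ$, in a free
resolution of cardinality $\aleph_2$. Then the canonical class $\eta\in\Ext^3_R(\QQ,N)$ is
non-zero. For $\xi\in\{0,\eta\}$ put
\[
W_\xi=\fib(\xi:\QQ\to\Sigma^3N)\oplus\bigoplus_{n\in\ZZ}\Sigma^nR.
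\]
Let $A_\xi$ be the triangular dg-algebra with diagonal entries $R$, $\QQ$ and off-diagonal
entry $W_\xi$. Thus $\Perf(A_\xi)$ has a semi-orthogonal decomposition into $\Perf(R)$ and a
copy of $\Perf(\QQ)$ generated by an exceptional object $E$, and the functor
$\operatorname{RHom}(-,E)$ on $\Perf(R)$ is represented by $W_\xi$.

We first show that $H_{A_0}\simeq H_{A_\eta}$. For a finite subgroup $G'\subset G$ let
$A_{\xi,G'}\subset A_\xi$ be obtained by replacing the diagonal entry $R$ by $\QQ[G']$. Then
$H_{A_\xi}=\colim_{G'}H_{A_{\xi,G'}}$. Since $\QQ[G']$ is semi-simple,
$\Map_{\QQ[G']}(\QQ,\Sigma^3N)$ is an Eilenberg--MacLane space $K(N^{G'},3)$. So the space
$L_{G'}$ of paths from $0$ to $\eta$ in it is non-empty and simply connected. A path yields an
equivalence $A_{0,G'}\simeq A_{\eta,G'}$, and hence we have a map, natural in $G'$,
\[
L_{G'}\to\Map(H_{A_{0,G'}},H_{A_\eta}).
\]
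The target is an ordinary groupoid. So the map factors naturally through the $1$-truncation of
$L_{G'}$, which is a point. In the limit over $G'$ we get a morphism $H_{A_0}\to H_{A_\eta}$.
It is a colimit of equivalences, and so it is an equivalence.

It remains to see that the $\infty$-categories $\Perf(A_0)$ and $\Perf(A_\eta)$ are not
equivalent. If both semi-orthogonal components of an object are non-zero, then its graded
endomorphism ring is unbounded, because of the summands $\Sigma^nR$. A non-zero object of
$\Perf(R)$ has a bounded graded endomorphism ring of infinite dimension. Therefore an
equivalence would preserve $\Perf(R)$, and it would preserve $E$ up to shift. Now the functor
represented by $W_0$ has a non-zero direct summand with finite dimensional values, namely
$\QQ$. Suppose that $W_\eta$ had such a summand $W'$. Neither $N$ nor $R$ has a non-zero finite
dimensional submodule. So the composition $W'\to\fib(\eta)\to\QQ$ would be a
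quasi-isomorphism, which contradicts $\eta\neq0$.
\end{example}

\begin{remark}
An exact functor between stable $\infty$-categories is fully faithful, or has an adjoint, as
soon as this is true on homotopy categories. So if $H$ is a stable homotopy $2$-functor, then
$f_*$, $f_!$ and $f^!$ lift to its enhancement, and the base change theorems hold there.

The symmetric monoidal structure, on the other hand, need not lift. In Example \ref{ex:betti},
replace $\cB$ by constructible sheaves of spectra with finite stalks, and tensor with
$\Perf(BP)$, where $BP$ is the $2$-primary Brown--Peterson spectrum. Since $BP$ is an
$E_4$-ring \cite{BM}, we get a countable formalism of symmetric monoidal triangulated
categories. By the theorem, the endomorphism ring of the unit object over $B$ is $BP$ in every
enhancement. A symmetric monoidal enhancement would make $BP$ into an $E_\infty$-ring, which
is impossible by \cite{Lawson}.
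\end{remark}

We now prove the lemmas on which the theorem rests.

\begin{lemma}\label{lem:reduction}
If the triangulated category $H^\infty$ has an enhancement, then so does $H$. If $\cC,\cC'$
are enhancements of $H,H'$, and $F:H\to H'$ is a morphism such that $F^\infty$ lifts to an
exact functor $\cC^\infty\to\cC'^{\,\infty}$, then $F$ lifts to a natural transformation
$\cC\to\cC'$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the category whose objects are the diagrams
\[
\pi=\bigl(X\xleftarrow{\ q\ }Z\xrightarrow{\ i\ }\Aff^I_B\bigr),
\]
where $X\in\cS$, the set $I\subset\NN$ is finite, $i$ is the inclusion of a closed subscheme,
and $q$ admits the structure of a torsor under a vector bundle. A morphism $\pi\to\pi'$
consists of an inclusion $I\subset I'$ such that the projection restricts to a morphism
$Z'\to Z$, together with a morphism $f:X'\to X$ compatible with $Z'\to Z$. Since $q'$ is
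faithfully flat, $f$ is unique. So $\Pi$ is a preordered set.

We claim that $\rho:\Pi\to\cS^\op$, $\pi\mapsto X$, exhibits $\cS^\op$ as the
$\infty$-categorical localization of $\Pi$ at the arrows which $\rho$ inverts. By Hinich's
lemma \cite[1.3.6]{Hinich} it suffices to show that, for every chain
$X_0\leftarrow\cdots\leftarrow X_n$, the preordered set $P$ of its lifts
$\pi_0\to\cdots\to\pi_n$ is weakly contractible.

There is a lift which avoids any given finite set of variables. Indeed, by Jouanolou's trick
\cite[\S4]{Weibel} each $X_k$ carries a vector bundle torsor $\tilde X_k$ which is an affine
scheme. Choose closed immersions $\tilde X_k\subset\Aff^{J_k}_B$ with disjoint sets $J_k$ of
unused variables. Then put $I_k=J_0\cup\cdots\cup J_k$, $Z_0=\tilde X_0$ and
$Z_k=\tilde X_k\times_{X_{k-1}}Z_{k-1}$.

If two lifts $\pi_\bullet,\pi'_\bullet$ use disjoint sets of variables, then the closed
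subschemes $Z_k\times_{X_k}Z'_k\subset\Aff_B^{I_k\cup I'_k}$ define a third lift
$\pi_\bullet\times\pi'_\bullet$. Given a finite subset $Q\subset P$, choose $\pi'_\bullet$ so
that it avoids all the variables occurring in $Q$. The map
$\pi_\bullet\mapsto\pi_\bullet\times\pi'_\bullet$ is monotone on $Q$, and
$\pi_\bullet\le\pi_\bullet\times\pi'_\bullet\ge\pi'_\bullet$. So the inclusion $Q\to P$ is
null-homotopic, and the claim follows. It is therefore enough to enhance $H\rho$ and to lift
$F\rho$. Note that an enhancement of $H\rho$ inverts the required arrows, since $H\rho$ does.

For $\pi\in\Pi$ let $e_\pi:H(X)\to H^\infty$ be given by $M\mapsto i_*q^*M$. This functor is
exact and fully faithful. For an arrow $\pi\to\pi'$, with projection
$\pr:\Aff_B^{I'}\to\Aff_B^I$, we have by (F1) and (F3)
\begin{equation}\label{eq:hom}
\begin{aligned}
\Hom(e_\pi M,e_{\pi'}M')&=\Hom(i'^*\pr^*i_*q^*M,q'^*M')\\
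&=\Hom(q'^*f^*M,q'^*M')=\Hom(f^*M,M').
\end{aligned}
\end{equation}
These identifications respect composition. Hence the Grothendieck construction of $H\rho$ is
the full subcategory of $\Pi\times H^\infty$ consisting of the pairs $(\pi,N)$ with $N$ in the
essential image of $e_\pi$. The cocartesian arrows $e_\pi\to e_{\pi'}f^*$ are morphisms of
exact functors, so the isomorphisms $f^*\Sigma\cong\Sigma f^*$ are those induced by the shift
of $H^\infty$. In this description $F\rho$ is the restriction of $\id\times F^\infty$, because
$F$ commutes with pullbacks and with $i_*$.

Let $\cT$ be an enhancement of $H^\infty$. Let $\cT_\pi\subset\cT$ be the full stable
subcategory corresponding to the essential image of $e_\pi$, and let $\cE\subset\Pi\times\cT$
be the full subcategory of pairs $(\pi,N)$ with $N\in\cT_\pi$. Consider an arrow
$(\pi,N)\to(\pi',N')$ of $\cE$ which is cocartesian in $\Ho\cE$. For $\pi''\ge\pi'$ and
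$N''\in\cT_{\pi''}$ the map $\Map(N',N'')\to\Map(N,N'')$ is bijective on $\pi_0$. As this also
holds for all shifts of $N''$, the map is an equivalence. So the arrow is cocartesian, and
$\cE\to\Pi$ is a cocartesian fibration. Its transition functors preserve finite colimits, by
their universal property. By straightening $\cE$ we get an enhancement of $H\rho$.

Conversely, let $\cC$ be an enhancement of $H$. Let $\cE_X$, $\cE_Z$, $\cE_\Aff$ be the
cocartesian fibrations over $\Pi$ with fibres $\cC(X)$, $\cC(Z)$, $\cC(\Aff^I_B)$. The functor
$i^*:\cE_\Aff\to\cE_Z$ preserves cocartesian arrows and has fibrewise right adjoints. So it
has a right adjoint $i_*$ relative to $\Pi$, by the dual of \cite[Prop.\ 7.3.2.6]{HA}. The
composition
\[
\cE_X\xrightarrow{\ q^*\ }\cE_Z\xrightarrow{\ i_*\ }\cE_\Aff\longrightarrow\Pi\times\cC^\infty
\]
lifts the embedding described above, and it is fully faithful by \eqref{eq:hom}. The same
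holds for $\cC'$. So a lift of $F^\infty$ restricts to a functor $\cE_X\to\cE'_X$ over $\Pi$,
exact on the fibres, which induces $F\rho$ on homotopy categories. In particular it preserves
cocartesian arrows. By straightening we get a lift of $F\rho$.
\end{proof}

To construct $\Phi_M$ we use some combinatorics. Let $V$ be a set and let $P_V$ be the poset
of its finite subsets. A \emph{$V$-complex} is a finite abstract simplicial complex $K$ with
subcomplexes $(K_v)_{v\in V}$, almost all empty. We write $K_0$ for the set of vertices. The
\emph{label} of a simplex $\sigma$ is $\ell(\sigma)=\{v\mid\sigma\in K_v\}$. For $J\in P_V$ we
put $K_J=\{\sigma\mid J\subset\ell(\sigma)\}$, and we let $\pt_J$ be a point with label $J$.
Maps of $V$-complexes are simplicial maps which send $K_v$ to $K'_v$ for all $v$. A
\emph{pair} $(K,L)$ consists of a $V$-complex and a subcomplex with the induced labels. Two
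maps $\phi,\psi:(K,L)\to(K',L')$ are \emph{contiguous} if $\phi(\sigma)\cup\psi(\sigma)$ is a
simplex of $K'$, $L'$, $K'_v$ whenever $\sigma$ is a simplex of $K$, $L$, $K_v$ respectively.

A \emph{theory} with values in a triangulated category is a contravariant functor $h$ on
pairs, together with natural maps $\delta:h(L)\to\Sigma h(K,L)$, where $h(L)=h(L,\emptyset)$,
such that the following hold.
\begin{enumerate}
\item[(T1)] For $K\supset L\supset L'$ the triangle
$h(K,L)\to h(K,L')\to h(L,L')\to\Sigma h(K,L)$ is distinguished. Here the last map is
$h(L,L')\to h(L)$ followed by $\delta$.
\item[(T2)] If an injective map $(K,L)\to(K',L')$ induces a label preserving bijection from the
simplices of $K\setminus L$ to those of $K'\setminus L'$, then $h$ inverts it.
\item[(T3)] Contiguous maps have the same image under $h$.
\end{enumerate}
Let $\cU_V^\op$ be the smallest stable subcategory of the presheaves of spectra on $P_V$ which
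contains the suspension spectra of the representable presheaves. For a $V$-complex $K$ let
$u(K)\in\cU_V$ be the presheaf $J\mapsto\Sigma^\infty_+|K_J|$. Then
$u(K,L)=\fib(u(K)\to u(L))$ is a theory with values in $\Ho\cU_V$. The representable
presheaves are the $u(\pt_J)$. Restriction to them identifies the exact functors from $\cU_V$
to a stable $\infty$-category $\cT$ with the functors $P_V^\op\to\cT$.

\begin{lemma}\label{lem:functor}
Fix a family of blocks. Let $V$ be the set of all cells of all the $X_\alpha$, and put
$\cU=\cU_V$.
\begin{enumerate}
\item Every frame $M$ defines an exact functor $\Phi_M:\Ho\cU\to H^\infty$. For a morphism $F$
of formalisms we have $\Phi_{FM}\cong F^\infty\Phi_M$.
\item If $\cC$ is an enhancement of $H$, then there is an exact functor
$\tilde M\mapsto\Psi_{\tilde M}$ from coherent frames to $\Fun^{\mathrm{ex}}(\cU,\cC^\infty)$
such that $\Ho\Psi_{\tilde M}\cong\Phi_M$, where $M$ underlies $\tilde M$.
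\end{enumerate}
\end{lemma}

\begin{proof}
We begin with relative cohomology. For $M\in H^\infty(Y)$ and $Z\subset Y$ closed, choose a
distinguished triangle
\begin{equation}\label{eq:loc}
M^Z\to M\to M_Z\to\Sigma M^Z.
\end{equation}
The restriction of $M^Z$ to $Z$ vanishes, so there are no non-zero maps from $M^Z$ to objects
of the form $N_Z$. Hence \eqref{eq:loc} is unique up to unique isomorphism and functorial in
$M$. By (F1) it commutes with pullback. If $Y=Y'\cup Z$ with $Y'$ closed, then
\begin{equation}\label{eq:exc}
M^Z\xrightarrow{\ \sim\ }(M^Z)_{Y'},
\end{equation}
as we see from (F2) by restricting to $Y'$ and to $Z$.

Consider the objects $N\in H^\infty(Y)$ for which $E\mapsto\Hom(E_Y,N)$ is represented by an
object $\Gamma(N)\in H^\infty$. They form a triangulated subcategory on which $\Gamma$ is
exact. Indeed, by the five lemma, a cone of $\Gamma(N')\to\Gamma(N)$ represents the functor
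attached to a cone of $N'\to N$. Whenever it exists, we put
\[
\Gamma(Y,Z;M)=\Gamma(M^Z),\qquad \Gamma(Y;M)=\Gamma(Y,\emptyset;M).
\]
A map of pairs $g:(Y',Z')\to(Y,Z)$ induces a unique map $g^*(M^Z)\to(g^*M)^{Z'}$ over $g^*M$,
and hence a map $\Gamma(Y,Z;M)\to\Gamma(Y',Z';g^*M)$. By (F3) the latter is invertible for the
projection $(Y\times\Aff^n,Z\times\Aff^n)\to(Y,Z)$. So if all coefficients are pulled back
from a scheme $X$, then maps of pairs which are $\Aff^1$-homotopic over $X$ induce the same
map on $\Gamma$. From now on we omit pullbacks of coefficients from the notation.

For a cell $v$ we have $\Gamma(E_v)=E$ by (F3). So $\Gamma$ is defined on cellular objects.
If $Z$ is a polyhedron, then $E_Z$ is cellular. To see this, let $v$ be a maximal cell in $Z$
and let $Z'$ be the union of the other cells in $Z$. By \eqref{eq:exc} the maps
$E_Z\to E_{Z'}$ and $E_v\to E_{v\cap Z'}$ have isomorphic cones, and we conclude by induction
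on the number of cells. It follows that cellular objects are stable under $M\mapsto M_Z$ and
$M\mapsto M^Z$. They are also stable under pullback along the projections
$X_\beta\to X_\alpha$. In particular $\Gamma(Y,Z;M)$ exists if $M$ is cellular and
$Z\subset Y$ are polyhedra.

Now let $M$ be a frame and let $K$ be a $V$-complex. Choose $\alpha$ such that all the labels
of $K$ consist of cells of $X_\alpha$, and consider the polyhedron
\[
Y_K=\bigcup_{v\in V}\ \bigcup_{\sigma\in K_v}\Delta^\sigma\times v\ \subset\
\Aff^{K_0}\times X_\alpha
\]
with its reduced structure. For $J\in P_V$ put $Z_J=\bigcup_{v\in J}v$, so that
$Y_{\pt_J}\cong Z_J$. A point $(x,z)$ lies in $Y_K$ if and only if $\sum x_s=1$, the support
$\sigma$ of $x$ is a simplex of $K$, and $z\in Z_{\ell(\sigma)}$. By linear extension, a map
$K\to K'$ induces a morphism $Y_K\to Y_{K'}$ over $X_\alpha$, for $\alpha$ large. We put
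\[
h_M(K,L)=\Gamma(Y_K,Y_L;M_\alpha).
\]
This does not depend on $\alpha$, by the cocycle condition, and we will write $M$ for
$M_\alpha$ in such expressions.

We check that $h_M$ is a theory. The triangle \eqref{eq:loc} for $Y_L\subset Y_K$ gives
$\delta$. The same triangle for the object $(M|_{Y_K})^{Y_{L'}}$ gives (T1). In the situation
of (T2), the description of the points shows that $Y_K\to Y_{K'}$ is a closed immersion with
$Y_K\cup Y_{L'}=Y_{K'}$ and $Y_K\cap Y_{L'}=Y_L$. So (T2) follows from \eqref{eq:exc}. Finally,
if $\phi$ and $\psi$ are contiguous, then $(t,x,z)\mapsto(t\phi(x)+(1-t)\psi(x),z)$ is an
$\Aff^1$-homotopy of pairs over $X_\alpha$. This gives (T3).

By Lemma \ref{lem:universal} there is an exact functor $\Phi_M$ with $\Phi_Mu\cong h_M$. A
morphism $F$ of formalisms preserves the triangles \eqref{eq:loc}. The natural map
$F^\infty\Gamma(N)\to\Gamma(F^\infty N)$ is invertible for $N=E_v$, and hence for all cellular
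$N$. So $h_{FM}\cong F^\infty h_M$ as theories, and Lemma \ref{lem:universal} gives
$\Phi_{FM}\cong F^\infty\Phi_M$.

For a coherent frame $\tilde M$, the presheaf $E\mapsto\Map(E_{Y_K},\tilde M|_{Y_K})$ on
$\cC^\infty$ is functorial in $K$ and in $\tilde M$. It is representable, since this can be
checked in the homotopy category. Let $\tilde\Gamma(K)$ be the representing object. By the
uniqueness of \eqref{eq:loc}, the fibres of the maps $\tilde\Gamma(K)\to\tilde\Gamma(L)$ form
a theory isomorphic to $h_M$. Let $\Psi_{\tilde M}$ be the exact functor which extends
$J\mapsto\tilde\Gamma(\pt_J)$. It is exact as a functor of $\tilde M$. By Lemma
\ref{lem:coherent} we have $\Psi_{\tilde M}u\simeq\tilde\Gamma$. So
$\Ho\Psi_{\tilde M}\cong\Phi_M$ by Lemma \ref{lem:universal}.
\end{proof}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}
\item If $H$ is Hom-finite, then it has a generic frame.
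\item If $H$ has size $\le\aleph_1$, then it has a generic frame with at most $\aleph_1$
blocks.
\item If $\cC$ is an enhancement of an arbitrary formalism $H$, then there is a coherent frame
whose underlying frame is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
For a frame $M$ let $\bar\Phi:Q\to H^\infty$ be the functor induced by $\Phi_M$ on
$Q=(\Ho\cU)/\ker\Phi_M$. We consider one condition for every $V$-complex $K$, and one for every
$J\in P_V$ and every morphism $f:E\to\Gamma(Z_J;M)$ in $H^\infty$.
\begin{enumerate}
\item[(a$_K$)] The object $u(K)$ is isomorphic in $Q$ to some $u(\pt_{J'})$.
\item[(b$_f$)] There are $J'\supset J$ and an isomorphism $E\cong\Gamma(Z_{J'};M)$ which
identifies $f$ with the restriction map.
\end{enumerate}

\medskip\noindent\emph{Step 1. If all these conditions hold, then $M$ is generic.}
The functor $\bar\Phi$ is exact and conservative. It is essentially surjective, by (b$_f$) with
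$J=\emptyset$.

Let $A=u(K)$, $A'=u(K')$ and $g:\bar\Phi A\to\bar\Phi A'$. By (a$_{K\sqcup K'}$) we have
$A\oplus A'\cong u(\pt_J)$ in $Q$ for some $J$. We apply (b$_f$) to
$f=(1,g):\bar\Phi A\to\bar\Phi A\oplus\bar\Phi A'$. This gives a morphism
$(a,a'):u(\pt_{J'})\to A\oplus A'$ in $Q$ such that $\bar\Phi(a)$ is invertible and
$\bar\Phi(a')=g\,\bar\Phi(a)$. Then $a$ is invertible and $g=\bar\Phi(a'a^{-1})$. By the last
assertion of Lemma \ref{lem:universal} it follows that $\bar\Phi$ is full.

Finally, suppose that $\bar\Phi$ kills a morphism $c:A\to A'$ of $Q$. Then
$A'\to\operatorname{cone}(c)$ becomes a split monomorphism. Since $\bar\Phi$ is full and
conservative, it is already a split monomorphism in $Q$. So $c=0$, and $\bar\Phi$ is faithful.

\medskip
An \emph{extension} of $M$ is a frame on a larger family of blocks which restricts to $M$. If
(a$_K$) or (b$_f$) holds for $M$, then it holds for every extension. To extend $M$ by one block
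$S$, it suffices to give a compatible family of cellular objects on the $X_\alpha\times\Aff^S$,
for $\alpha$ containing a fixed $\alpha_0$, and to identify its restriction to the zero section
with $M$. We write $\pr$ for the projection $X_\alpha\times\Aff^S\to X_\alpha$.

\medskip\noindent\emph{Step 2. Condition \textup{(a$_K$)} can be achieved by adding one block.}
We may assume $K\neq\emptyset$, since $u(\emptyset)$ and $u(\pt_\emptyset)$ both vanish in $Q$.
We add a copy $S$ of $K_0$ as a new block, and we extend $M$ by $\pr^*M$. We define two new
labellings $K'$ and $K''$ of the simplicial complex $K$. In $K'$ we attach to the cell
$\Delta^\tau\times v\subset\Aff^S\times X_\alpha$, for $\tau\in K_v$, the subcomplex of faces
of $\tau$. To all other cells we attach the empty subcomplex. In $K''$ we use the labels of
both $K$ and $K'$, and in addition we attach $K_v$ to the cell $\Aff^S\times v$. If $J'$ is the
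set of cells used in $K'$, then we have maps
\begin{equation}\label{eq:zigzag}
K\to K''\leftarrow K'\to\pt_{J'}.
\end{equation}
The corresponding polyhedra are
\[
Y_{K''}\cong Y_K\times\Aff^S,\qquad
Y_{K'}=\bigcup_v\bigcup_{\tau\in K_v}\Delta^\tau\times\Delta^\tau\times v,\qquad
Y_{\pt_{J'}}\cong Y_K,
\]
and all coefficients are pulled back from $X_\alpha$. The first map in \eqref{eq:zigzag}
induces the zero section. The two projections $Y_{K'}\to Y_K$ are $\Aff^1$-homotopy
equivalences over $X_\alpha$: the diagonal is a section of both, and the homotopies are linear.
The first projection is the composition $Y_{K'}\to Y_{K''}\to Y_K$, and the second is induced
by $K'\to\pt_{J'}$. Hence all maps in \eqref{eq:zigzag} induce isomorphisms on $\Gamma$. So
their images under $u$ are invertible in $Q$.

\medskip\noindent\emph{Step 3. Condition \textup{(b$_f$)} can be achieved by adding one block,
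if $H$ is Hom-finite or if $M$ has countably many blocks.}
Put $Z=Z_J$ and choose $\alpha_0$ with $Z\subset X_{\alpha_0}$. We add a block with one
element. Its cells are $\Aff^1$, $\{0\}$ and $\{1\}$. For $\alpha\supset\alpha_0$ we consider
the cellular objects
\[
P_\alpha=(\pr^*M_\alpha)_{(X_\alpha\times0)\,\cup\,(Z\times\Aff^1)}\ \oplus\
E_{X_{\alpha_0}\times1},\qquad
R_\alpha=(\pr^*M_\alpha)_{Z\times1}
\]
on $X_\alpha\times\Aff^1$. Let $g_\alpha:P_\alpha\to R_\alpha$ be the restriction map on the
first summand, and the map adjoint to $-f$ on the second. By (F1) the $g_\alpha$ form a
compatible family. Choose distinguished triangles
\begin{equation}\label{eq:cone}
M'_\alpha\xrightarrow{\ a\ }P_\alpha\xrightarrow{\ g_\alpha\ }R_\alpha
\xrightarrow{\ b\ }\Sigma M'_\alpha.
\end{equation}

We have to make these triangles compatible. The automorphisms of \eqref{eq:cone} which are the
identity on $P_\alpha$ and $R_\alpha$ are the maps $1+\phi$ with $\phi$ in
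\[
N_\alpha=\{\phi\in\End(M'_\alpha)\mid a\phi=0,\ (\Sigma\phi)b=0\}.
\]
Every $\phi\in N_\alpha$ factors through $\Sigma^{-1}b$, and so $N_\alpha^2=0$. Thus these
automorphisms form an abelian group isomorphic to $N_\alpha$. For $\alpha\subset\beta$ choose
an isomorphism $\theta_{\alpha\beta}$ from the restriction of the triangle for $\beta$ to the
triangle for $\alpha$, extending the given isomorphisms on $P$ and $R$. Restriction, followed
by conjugation with $\theta_{\alpha\beta}$, is a homomorphism $N_\beta\to N_\alpha$. It does
not depend on the choice of $\theta_{\alpha\beta}$, because $N_\alpha$ is abelian. So the
$N_\alpha$ form an inverse system, which in the Hom-finite case is a system of finitely
generated $\Lambda$-modules. The automorphisms
\[
\theta_{\alpha\beta}\circ(\theta_{\beta\gamma}|_{X_\alpha\times\Aff^1})\circ
\theta_{\alpha\gamma}^{-1}
\]
form a $2$-cocycle with values in this system. Its class in $\Lim^2N_\alpha$ vanishes, by (V1)
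or (V2). After correcting the $\theta_{\alpha\beta}$, we may therefore assume that they satisfy
the cocycle condition. On $X_\alpha\times0$ the object $R_\alpha$ vanishes, and $a$ identifies
$M'_\alpha$ with $M_\alpha$. So $M'$ is an extension of $M$.

Let $C=(Z\times\Aff^1)\cup(X_{\alpha_0}\times1)$ and let $J'$ be the set of cells in $C$. Then
$J'\supset J$ and $Z_{J'}=C$. The intersection of $C$ with
$(X_\alpha\times0)\cup(Z\times\Aff^1)$ is $Z\times\Aff^1$. So \eqref{eq:cone} yields a
distinguished triangle
\[
\Gamma(C;M')\to\Gamma(Z;M)\oplus E\xrightarrow{(1,-f)}\Gamma(Z;M)\to\Sigma\Gamma(C;M').
\]
The first component of the first map is the restriction to $Z\times0$. The triangle shows that
the second component is an isomorphism, and that it identifies the first one with $f$. This is
(b$_f$).

\medskip\noindent\emph{Step 4. Iteration.}
We start with $\fS=\emptyset$ and $M=0$, and we take unions at limit stages. Each condition
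involves only finitely many blocks. In case (1) we well-order the conditions attached to the
current frame, up to isomorphism, and achieve them one after the other by Steps 2 and 3. We
repeat this $\omega$ times. The union satisfies all of its conditions.

In case (2) a frame with countably many blocks has at most $\aleph_1$ conditions, up to
isomorphism. Choose a surjection $\xi\mapsto(\xi',\xi'')$ from $\omega_1$ to
$\omega_1\times\omega_1$ with $\xi'\le\xi$. We construct frames $M^\xi$ for $\xi<\omega_1$,
each with countably many blocks and with a list of its conditions indexed by $\omega_1$. The
frame $M^{\xi+1}$ is an extension of $M^\xi$ which satisfies condition number $\xi''$ of
$M^{\xi'}$. The union of the $M^\xi$ is generic and has $\aleph_1$ blocks.

In case (3) we proceed as in case (1), but with coherent frames. Step 2 is unchanged. In Step 3
the $g_\alpha$ come from a morphism in the stable $\infty$-category
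$\Lim_\alpha\cC^\infty(X_\alpha\times\Aff^1)$, and we simply take its fibre. So no finiteness
hypothesis is needed.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cC$ be an enhancement of $H$ and let $M$ be a frame. If $H$ is Hom-finite, or if $M$ has
at most $\aleph_1$ blocks, then $M$ underlies a coherent frame.
\end{lemma}

\begin{proof}
The groupoid of objects of $H^\infty(X_\alpha)$ is the $1$-truncation of the space of objects
of $\cC^\infty(X_\alpha)$. Let $L_\alpha$ be the homotopy fibre of the truncation map over
$M_\alpha$. Since $M$ is a point of the homotopy limit of these groupoids, the $L_\alpha$ form
an inverse system of spaces. We have to show that its homotopy limit is non-empty. The
$L_\alpha$ are non-empty and simply connected, and
\[
\pi_nL_\alpha=\Hom(\Sigma^{n-1}M_\alpha,M_\alpha)\qquad(n\ge2).
\]
For $n\ge2$, the obstruction to lifting a point of $\Lim_\alpha\tau_{\le n-1}L_\alpha$ to
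$\Lim_\alpha\tau_{\le n}L_\alpha$ lies in $\Lim^{n+1}_\alpha\pi_nL_\alpha$ (see
\cite[\S7.2.2]{HTT}). This group vanishes, by (V1) or (V2). A sequence of such lifts is a point
of $\Lim_n\Lim_\alpha\tau_{\le n}L_\alpha=\Lim_\alpha L_\alpha$.
\end{proof}

The last two lemmas are purely topological. In both, $V$ is an arbitrary set.

\begin{lemma}\label{lem:universal}
Let $T$ be a triangulated category. Then $\Phi\mapsto\Phi u$ is an equivalence from the
groupoid of exact functors $\Ho\cU_V\to T$ to the groupoid of theories with values in $T$.
Moreover, after a common shift, any two objects of $\cU_V$ are direct summands of objects of
the form $u(K)$.
\end{lemma}

\begin{proof}
Both groupoids are the limits of the corresponding groupoids for the finite subsets of $V$. So
we may assume that $V$ is finite. Let $h$ be a theory.

We first extend $h$ to continuous maps. The barycentric subdivision $\Sd K$ is a $V$-complex,
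with $(\Sd K)_v=\Sd(K_v)$. Order the vertices of $K$, and let $\lambda:\Sd K\to K$ send the
barycentre of a simplex to its largest vertex. We claim that $h(\lambda)$ is invertible. If $K$
is a simplex with constant label $J$, this follows from (T3), since both $K$ and $\Sd K$ are
cones and so have the same value as $\pt_J$. In general we use induction on the number of
simplices. Let $\sigma$ be a maximal simplex of $K$, and let $\bar\sigma$ be the complex of its
faces with the constant label $\ell(\sigma)$. Then (T2) applies to
\begin{equation}\label{eq:cell}
(\bar\sigma,\partial\bar\sigma)\to(K,K\setminus\{\sigma\})
\end{equation}
and to its subdivision. The claim holds for $\bar\sigma$, $\partial\bar\sigma$ and
$K\setminus\{\sigma\}$. So by (T1) it holds for $K$, and then also for pairs.

By a continuous map of pairs we mean a map $|K|\to|K'|$ which sends $|L|$ to $|L'|$ and each
$|K_v|$ to $|K'_v|$. Homotopies are subject to the same conditions. By the simplicial
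approximation theorem, the set of homotopy classes of such maps is the colimit over $n$ of the
sets of contiguity classes of maps $(\Sd^nK,\Sd^nL)\to(K',L')$. This is proved in
\cite[Ch.\ 3, \S5]{Spanier} for one subcomplex. The proof applies to several, because a
simplicial approximation of a map respects every subcomplex which the map respects. Hence $h$
extends uniquely to a functor on the homotopy category of pairs, and $\delta$ remains natural.

Next we stabilize. A \emph{pointed} $V$-complex is one with a chosen vertex $*$ of label $V$.
We put $\tilde h(K)=h(K,*)$. For pointed $L$ let $CL$ and $C'L$ be two cones on $L$, with
$(CL)_v=C(L_v)$, and put $SL=CL\cup C'L$. Cones are contractible, so $\tilde h$ vanishes on
them. By (T1) and (T2) we get natural isomorphisms
\begin{equation}\label{eq:susp}
h(K,L)\cong\tilde h(K\cup C'L),\qquad
s_h:\tilde h(L)\xrightarrow{\ \delta\ }\Sigma h(CL,L)\cong\Sigma\tilde h(SL)
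\end{equation}
for pointed pairs $(K,L)$. The inclusion $L\subset CL$ extends to a continuous map
$r:K\to CL$, since all the $|(CL)_J|$ are contractible. By the naturality of $\delta$, the
connecting map $\tilde h(L)\to\Sigma h(K,L)$ equals $s_h$ followed by the map induced by
$r\cup\id:K\cup C'L\to SL$. An arbitrary pair can be replaced by a pointed one by adding a
disjoint base point, using (T2). So the theory $h$ is recovered from $(\tilde h,s_h)$ by a
recipe which is functorial in $h$.

The presheaf of spaces $J\mapsto|K_J|$ is a cell complex, with one cell for each simplex
$\sigma$, namely the product of $|\sigma|$ with the presheaf represented by $\ell(\sigma)$.
Thus it is projectively cofibrant. So the homotopy category of pointed $V$-complexes is a full
subcategory of the homotopy category of pointed presheaves of spaces on $P_V$. It contains the
representable presheaves with a disjoint base point.

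Every morphism in this subcategory is isomorphic to the inclusion of a pair. To see this, we
may assume that it is a simplicial map $\phi:L\to K'$. We let $K$ consist of the non-empty sets
$\sigma\sqcup\tau\subset L_0\sqcup K'_0$ with $\sigma\in L\cup\{\emptyset\}$ and
$\phi(\sigma)\cup\tau\in K'$, and we define $K_v$ in the same way from $L_v$ and $K'_v$. Then
$(K,L)$ is a pair, and the retraction of $K$ onto $K'$ given by $\phi$ is contiguous to the
identity. In particular the subcategory is closed under cofibres, which are given by
$K\cup C'L$.

Since finite presheaves are compact, it follows that $\Ho\cU_V^\op$ is the Spanier--Whitehead
category of pointed $V$-complexes. Up to a global sign, its suspension isomorphism is $s_u$.
Explicitly, every object of $\Ho\cU_V$ is isomorphic to some $\Sigma^n\tilde u(K)$. For $m$
large, a morphism $\Sigma^n\tilde u(K)\to\Sigma^{n'}\tilde u(K')$ is identified by $s_u$ with
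$\Sigma^m\tilde u(g)$, for a pointed map $g:S^{m-n'}K'\to S^{m-n}K$ whose homotopy class is
unique after further suspension. Since $\tilde u(K)$ is a direct summand of $u(K)$, this proves
the last assertion of the lemma.

We define $\Phi$ by sending $\Sigma^n\tilde u(K)$ to $\Sigma^n\tilde h(K)$, and the morphism
above to the one which $s_h$ identifies with $\Sigma^m\tilde h(g)$. By the naturality of $s_h$
this is a well defined functor. It commutes with $\Sigma$ and carries $(\tilde u,s_u)$ to
$(\tilde h,s_h)$. So $\Phi u\cong h$, compatibly with $\delta$. Every morphism of $\Ho\cU_V$ is
isomorphic to an even shift of $\tilde u(K)\to\tilde u(L)$ for a pointed pair $(K,L)$. Hence
every distinguished triangle is isomorphic to an even shift of the triangle (T1) for $u$ and
$K\supset L\supset *$. By (T1) for $h$, the functor $\Phi$ preserves distinguished triangles,
and so it is additive and exact.

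Finally, the same description of $\Ho\cU_V$ shows that for exact functors $\Phi,\Phi'$ every
isomorphism $\Phi\tilde u\cong\Phi'\tilde u$ compatible with the suspension isomorphisms
extends uniquely to an isomorphism $\Phi\cong\Phi'$ of exact functors. In view of
\eqref{eq:susp}, this means that $\Phi\mapsto\Phi u$ is fully faithful.
\end{proof}

\begin{lemma}\label{lem:coherent}
Let $\cT$ be a stable $\infty$-category, and let $\Gamma$ be a contravariant functor from
$V$-complexes to $\cT$. Assume that $\Gamma(\emptyset)=0$ and that
$(K,L)\mapsto\fib(\Gamma(K)\to\Gamma(L))$ is a theory. Then $\Gamma\simeq\Psi u$, where
$\Psi:\cU_V\to\cT$ is the exact functor which extends $J\mapsto\Gamma(\pt_J)$.
\end{lemma}

\begin{proof}
The functor $\Psi u$ satisfies the same hypotheses as $\Gamma$. So it suffices to show that
$\Gamma$ is determined by its restriction to the points $\pt_J$. Let $\cR$ be the full
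subcategory of $V$-complexes consisting of the simplices with constant label. Such a simplex
maps naturally to the point with the same label, and $\Gamma$ inverts this map by (T3). So
$\Gamma|_\cR$ is determined by the restriction to points. It remains to show that the canonical
map from $\Gamma$ to the right Kan extension $\Gamma'$ of $\Gamma|_\cR$ is an equivalence.

Let $c(K)$ be the finite poset of pairs $(\tau,J)$ with $\tau\in K$ and $J\subset\ell(\tau)$.
It is a full subcategory of $\cR/K$, and its inclusion has a left adjoint, given by taking the
image of a simplex. So the inclusion is cofinal. Hence $\Gamma'(K)$ exists and is the limit of
$\Gamma$ over $c(K)^\op$.

Let $\sigma$ be a maximal simplex of $K$. In the notation of \eqref{eq:cell}, the poset $c(K)$
is the union of the downward closed subsets $c(K\setminus\{\sigma\})$ and $c(\bar\sigma)$, whose
intersection is $c(\partial\bar\sigma)$. So its nerve is the pushout of their nerves, and
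\[
\Gamma'(K)\simeq\Gamma'(K\setminus\{\sigma\})\times_{\Gamma'(\partial\bar\sigma)}
\Gamma'(\bar\sigma).
\]
The same formula holds for $\Gamma$, by (T2). The map $\Gamma\to\Gamma'$ is an equivalence on
$\emptyset$ and on $\cR$. We conclude by induction on the number of simplices.
\end{proof}

\end{document}
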